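\documentclass[preprint,aps,amsmath,pre]{revtex4}
\usepackage{amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\begin{document}

\title{Bethe lattice solution of the unrestricted multiple monomers per site model for any maximal occupancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiple monomers per site (MMS) model describes a polymer by a lattice walk that visits no site more than $K$ times. Its version with immediate reversals allowed (RA) had been solved on the Bethe lattice only for $K\le3$, with the $K=3$ phase diagram found numerically. We solve it for every $K$ and every coordination number $q\ge3$, and give closed expressions for the critical and tricritical loci. We then control all stable fixed points in two regimes. For any $K$ and large $q$, we prove that there is a multicritical point of order $K+1$, near which up to $\lceil K/2\rceil$ polymerized phases coexist. At its critical endpoints the canonical collapse is of first order, although it had been classified as continuous. For pairwise attraction between monomers, we prove that the collapse is tricritical on every Bethe lattice when $K$ is large, and for every $K\ge2$ when $q$ is large. In both limits we find the asymptotic $\theta$ temperature.
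\end{abstract}

\maketitle

\section{Introduction}

A long polymer is swollen in a good solvent and compact in a poor one \cite{flory,dg79}. The standard lattice description of this collapse uses self-attracting self-avoiding walks (SASAW's). When a fugacity is given to each monomer, a non-polymerized (NP) phase gives way to a polymerized one as the fugacity grows. A single long chain corresponds to the boundary of the NP phase. The chain is a coil where this boundary is critical, and a globule where it is a coexistence locus. The two parts are expected to meet at a tricritical point, the $\theta$ point \cite{dg75}.

Krawczyk {\it et al.} \cite{kpor} introduced a model of collapse with on-site interactions only, related to that of Domb and Joyce \cite{dj}. In this MMS model a site may hold up to $K$ monomers, and immediate reversals of the walk are either allowed (RA) or forbidden (RF). Their simulations for $K=3$ suggested that the existence of a collapse depends on such details. Later simulations by Rodrigues and Oliveira \cite{ro}, for $K=2$ and $3$, found lines of $\theta$ points for both versions on the cubic lattice and only a crossover on the square lattice.

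On hierarchical lattices the model has been treated one value of $K$ at a time. The case $K=2$ was solved on the Bethe lattice in Refs.~\cite{ss07,ss11} and on the Husimi lattice in Ref.~\cite{oss08}, and the $K=3$ RF model in Ref.~\cite{oss09}. The closest work to ours is the Bethe lattice solution of the $K=3$ RA model by Oliveira and Stilck \cite{os}. They enumerated fifteen root configurations and studied the resulting equations numerically, presenting results for $q=4$. They found two polymerized phases, and a tricritical line that joins a line of critical endpoints at a multicritical point. They classified all canonical transitions as continuous, and found a tricritical collapse for pairwise interactions. We know of no solution for $K\ge4$. For a related walk on the complete graph, Bauerschmidt and Slade \cite{bs} derived a tricritical diagram from an effective potential of one variable.

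Here we solve the RA model for all $K$ and $q$, and derive its phase diagram analytically when either of them is large. Section~\ref{model} reduces the model to one recursion relation. Section~\ref{thermo} states the three main results and derives them, with the longer estimates left to the appendices. Section~\ref{final} discusses the canonical situation and the limits of the analysis.

\section{Definition of the model and solution in terms of a single recursion relation}
\label{model}

We consider a Cayley tree of coordination $q=\sigma+1\ge3$ and write $r=1/\sigma$. As in Ref.~\cite{os}, a configuration is a set of walks with both ends on the surface, and rings are excluded. A site visited $\ell$ times has weight $\omega_\ell$. We take $\omega_0=1$, $\omega_\ell>0$ for $\ell\le K$, and $\omega_\ell=0$ for $\ell>K$. We also use the rescaled weights $w_\ell=q^\ell\omega_\ell$.

The counting is simplest if the $m$ bonds on an edge are labeled and a factor $1/m!$ is included. A configuration is then a pairing of the bonds incident on each site, each pair being one monomer. On the root edge of a subtree, we call a bond {\it open} if it leads to the surface. Two bonds form a {\it cap} if they are joined inside the subtree. Let $g_{a,b}$ be the partial partition function for a prescribed pattern of $a$ open bonds and $b$ caps, and let
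\begin{equation}
g(x,y)=\sum_{a,b\ge0}g_{a,b}\frac{x^ay^b}{a!\,b!}.
\end{equation}
For any series $F$ we write $F_{a,b}=\partial_x^a\partial_y^bF(0,0)$.

There are $(a+2b)!/(a!\,b!\,2^b)$ patterns of type $(a,b)$. Hence $\sigma$ subtrees bring $A$ open bonds and $B$ caps to a new site with total weight $(g^\sigma)_{A,B}/(A!\,B!\,2^B)$. A prescribed pattern $(a,b)$ on the new root edge is produced in two steps.

First we ignore the incoming caps. We connect $a$ of the $A=a+2j$ open bonds to the open root bonds and pair the other $2j$, in $A!/(2^jj!)$ ways. We also join the $b$ prescribed root pairs. This gives $n=a+b+j$ passages through the site. Then we insert the $B$ caps into these passages, which can be done without creating a ring in $2^Bn(n+1)\cdots(n+B-1)$ ways. Each cap adds one monomer. The recursion relation is therefore $g'=\T g^\sigma$, with
\begin{equation}
(\T F)_{a,b}=\sum_{j,B\ge0}\frac{F_{a+2j,B}}{2^jj!}\binom{n+B-1}{B}\omega_{n+B},
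\qquad n=a+b+j .
\label{T}
\end{equation}
For $n=0$ the binomial coefficient is $\delta_{B0}$. Only coefficients with $a+b\le K$ survive. With the normalization $g_{0,0}=1$, the fixed points obey
\begin{equation}
Dg=\T g^\sigma,\qquad D=(\T g^\sigma)_{0,0}.
\label{fp}
\end{equation}
For $K=3$ we recover the equations of Ref.~\cite{os}, whose ratios $R_1,\dots,R_8$ are $g_{1,0}$, $g_{2,0}/2$, $g_{0,1}$, $g_{3,0}/6$, $g_{1,1}$, $g_{2,1}/2$, $g_{0,2}$ and $g_{1,2}$. The variables $x$ and $y$ play the roles of one spin component and half the squared spin length in de Gennes' zero-component magnet \cite{dg72}, but we shall not need this correspondence.

Let $\langle F\rangle=(\T F)_{0,0}$. Let $[k,k']$ be the total weight for joining the two sides of an edge, described by $k$ and $k'$, without forming a ring. This form is symmetric, and $[1,k]=k_{0,0}$ and $[x,k]=k_{1,0}$. Summing over the configurations of one site gives $\langle kF\rangle=[k,\T F]$. It follows that
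\begin{equation}
\Phi(g)=\ln\langle g^q\rangle-\frac q2\ln[g,g]
\label{Phi}
\end{equation}
is stationary at every fixed point. There $\langle g^q\rangle=D[g,g]$, so $-\Phi$ is Gujrati's bulk free energy \cite{guj}, in the form used in Ref.~\cite{os}.

We follow the prescription of that work: the equilibrium state is the stable non-negative fixed point with the largest $\Phi$. Stable means that no eigenvalue of the Jacobian has modulus larger than one. A fixed point is NP if it does not depend on $x$, and then $\Phi=0$. It is polymerized if $g_{1,0}>0$.

The ideal walk, with $w_\ell=1$ for all $\ell$, serves as a reference and is marked by a subscript $0$. Summing Eq.~(\ref{T}) gives
\begin{equation}
\T_0\,e^{\alpha x+\beta y}=\exp\frac{y+\alpha x+\alpha^2/2}{q-\beta}.
\label{ideal}
\end{equation}
Thus $h(\alpha)=e^{\alpha x+ry}$ is a fixed point for every $\alpha$, and $\Phi_0=0$ along this line. It describes a Poisson gas of infinite random walks, known as random interlacements \cite{sz}.

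\section{Thermodynamic properties of the model}
\label{thermo}

We begin with the NP phase, $g=f(y)$. We identify a series $\kappa(y)$ with the vector of its derivatives $(\kappa_0,\dots,\kappa_{K-1})$ at the origin. Define the shift $(S\kappa)_b=\kappa_{b+1}$, and
\begin{equation}
U[\kappa]_b=\sum_B\binom{b+B}{B}\omega_{b+B+1}\kappa_B,\qquad
H\kappa=\sigma\,U[f^{\sigma-1}\kappa].
\end{equation}
The NP equations are $f_0=1$ and $f_{b+1}=U[f^\sigma]_b$. The $K\times K$ matrix $H$ is symmetric, since
\begin{equation}
H_{bb'}=\frac{\sigma}{b!\,b'!}\sum_{c}\frac{(b+b'+c)!}{c!}\,\omega_{b+b'+c+1}\,(f^{\sigma-1})_c .
\end{equation}
Let $\Lambda$ be its largest eigenvalue and $v$ the corresponding eigenvector, with $v_0=1$.

\medskip\noindent
{\bf Result 1.} {\it Let $K$ and $q$ be arbitrary, and let $\omega_\ell=z^\ell\tilde\omega_\ell$. A stable NP fixed point exists, and is unique, exactly for $z\le z_s$. Here $z_s$ is analytic in the $\tilde\omega_\ell$ and is determined by $\Lambda=1$. A branch of polymerized fixed points with $g_{1,0}=\alpha$ starts at $z_s$. Along it $\Lambda-1=\Delta\,\alpha^2/(2v\cdot v)+O(\alpha^4)$, where}
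\begin{subequations}
\label{Delta}
\begin{align}
\Delta&=P_0\,(v\cdot v+P\cdot f)-P\cdot P-v\cdot SQ,\\
P&=\sigma(\sigma-1)(1-HS)^{-1}U[f^{\sigma-2}v^2],\\
Q&=\sigma(\sigma-1)(1-HS^2)^{-1}U[3f^{\sigma-2}v\,(SP)+(\sigma-2)f^{\sigma-3}v^3].
\end{align}
\end{subequations}
{\it Products inside $U$ are products of series. The critical surface thus lies on $\Lambda=1$, and the tricritical locus on $\Lambda=1$, $\Delta=0$.}
\medskip

To prove this we linearize about $f$. A perturbation $x^a\kappa(y)$ produces no higher power of $x$, so the Jacobian is block triangular. By Eq.~(\ref{T}), its diagonal blocks are $S^{a-1}H$ for $a\ge1$ and $S^{\rm T}H$ for $a=0$.

The first row of $H$ is positive, so $\Lambda$ is simple and the other eigenvalues have smaller modulus. Let $E$ be $S^k$ with $k\ge1$, or $S^{\rm T}$, or the projection $\Pi$ that sets the zeroth component to zero. Then {\it $EH$ has spectral radius smaller than $\Lambda$}. Indeed $\|E\|\le1$, so an eigenvalue of modulus $\Lambda$ would require $Ev=v$. This is impossible, because $\|S^kv\|<\|v\|$ and $(S^{\rm T}v)_0=(\Pi v)_0=0$. Hence $f$ is stable exactly when $\Lambda\le1$.

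Now follow $f$ from $z=0$. While $\Lambda\le1$, the matrix $(1-S^{\rm T}H)^{-1}$ exists and is non-negative, so $f$ increases analytically and $d\Lambda/dz>0$. Also $f$ stays bounded, since $H_{00}\ge\sigma(\sigma-1)\omega_{b+1}f_b$ for $b\ge1$. As $H_{00}\ge\sigma\omega_1$, the value $\Lambda=1$ is reached at some $z_s$.

Any non-negative solution $f$ dominates the least one, $f^*$, which is obtained by iteration from $1$. Convexity gives $0\le f-f^*\le S^{\rm T}H(f-f^*)$, so a stable $f$ equals $f^*$. Since $f^*$ increases with $z$, no NP solution is stable beyond $z_s$. The polymerized branch is computed in Appendix~\ref{tri}.

As a check, take the multicritical point quoted in Ref.~\cite{os} for $K=3$ and $q=4$. The coefficients given there lead to $v=(1,0.32205,0.13523)$, $P=(2.98150,0.97647,0.40251)$ and $SQ=(2.93338,1.22895,0)$. The positive and negative parts of $\Delta$ both equal $13.334$.

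For $K=2$, with $t=\sigma\omega_2$, the conditions $\Lambda=1$ and $\Delta=0$ become $\omega_1=(1-t)(1-t^2)/(\sigma-t)$ and
\begin{equation}
\left[1+t+2t^2-\frac{t(1-t^2)}{\sigma-t}\right]^2=(\sigma-2)t+(\sigma-1)\frac{t^2(4-3t)}{(1-t)^2}.
\end{equation}
For $q=4$ this gives $(\omega_1,\omega_2)\approx(0.209,0.122)$, a little away from the value $(0.2177,0.1146)$ in the preprint \cite{os}.

Result 1 is local, since a denser phase may preempt the transition. To obtain global statements we reduce the problem to one variable. Consider the {\it reduced recursion}, in which $g\mapsto\T g^\sigma/D$ is followed by resetting $g_{1,0}$ to a prescribed value $\alpha$. Where it is a contraction, its fixed point $g(\alpha)$ is analytic and obeys $\T g^\sigma=D(g+\lambda x)$ for some number $\lambda$. It is non-negative for $\alpha\ge0$, because the iteration preserves positivity, and $g(0)$ is NP. The true fixed points are the zeros of $\lambda$.

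The function $V=\Phi(g(\alpha))$ is even in $\alpha$, so we regard it as a function of
\begin{equation}
u=\frac{q\alpha^2}{2(1-r)} .
\end{equation}
It vanishes at $u=0$. With a dot for $d/d\alpha$, Eq.~(\ref{Phi}) gives
\begin{equation}
\dot V=q\lambda\,\frac{[g,g]-\alpha[\dot g,g]}{[g,g]\,([g,g]+\lambda\alpha)} .
\label{Vdot}
\end{equation}
In both regimes studied below the fraction is close to one. The fixed points are then the stationary points of $V$ as a function of $\alpha$.

To decide their stability, split the Jacobian $J$ into blocks, with index 1 for $g_{1,0}$ and index 2 for the other coefficients. Its eigenvalues with $|\nu|\ge1$ are the zeros of
\[
\Sigma(\nu)=\nu-J_{11}-J_{12}(\nu-J_{22})^{-1}J_{21},
\]
and $\Sigma(1)=-\dot\lambda$. In both regimes there is at most one such eigenvalue, counted with multiplicity, and it is positive. Since $\Sigma(+\infty)=+\infty$, a fixed point is stable exactly when $\dot\lambda\le0$. Therefore, {\it if all stable fixed points lie on the curve $g(\alpha)$, the equilibrium state is the global maximum of $V$}. The monomer density is $\rho=\partial V/\partial\ln z$.

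\medskip\noindent
{\bf Result 2.} {\it Fix $K\ge2$ and a compact set of positive weights $(w_1,\dots,w_K)$ that contains a neighborhood of $(1,\dots,1)$. For $q$ large enough the following holds.}

{\it (a) The equilibrium state is the global maximum of $V$ on a bounded interval of $u\ge0$. The function $V$ is analytic in $u$, $r$ and $w$, and}
\begin{equation}
V=\ln W(u)-u+O(r),\qquad W(u)=\sum_{\ell=0}^Kw_\ell\frac{u^\ell}{\ell!}.
\label{mf}
\end{equation}
{\it There are at most $K$ polymerized fixed points, and at most $\lceil K/2\rceil$ of them are local maxima.}

{\it (b) There is a multicritical point $w^*=(1,\dots,1)+O(r)$. Near it, in suitable analytic coordinates $c_1,\dots,c_K$ for the weights, the phase diagram is exactly that of}
\begin{equation}
\max_{s\ge0}\,\left(c_1s+\dots+c_Ks^K-s^{K+1}\right).
\label{nf}
\end{equation}
{\it In particular, $\rho\sim(z-z_s)^{1/K}$ at $w^*$, and $\lceil K/2\rceil$ polymerized phases coexist at points arbitrarily close to it.}

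{\it (c) For $K\ge3$ there are critical endpoints arbitrarily close to $w^*$. At these points the fugacity $z_c$ that bounds the NP phase has a discontinuous gradient with respect to the $\tilde\omega_\ell$.}
\medskip

Appendix~\ref{largeq} shows that all stable or polymerized fixed points lie on the curve $g(\alpha)$, and establishes Eq.~(\ref{mf}). The limit $r=0$ is the discrete counterpart of the effective potential of Ref.~\cite{bs}. There $WV_u=W'-W$, whose $K$th derivative is $-w_K$. This derivative stays negative for small $r$. By Rolle's theorem $V_u$ has at most $K$ zeros, which proves (a).

At $r=0$ and $w=(1,\dots,1)$ we have $V=-u^{K+1}/(K+1)!+\cdots$. At $r=0$ the first $K$ derivatives of $V$ at $u=0$ depend triangularly on $w$, with unit diagonal. By the implicit function theorem they vanish at a nearby point $w^*$ for small $r$. The origin then accounts for all $K$ zeros of $V_u$, so only small $u$ matters near $w^*$.

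We now use a standard theorem \cite{lev,agv}. If an analytic family of functions of one variable has a zero of order $K+1$ at one parameter value, then a local, parameter-dependent analytic change of the variable turns the family into polynomials of degree $K+1$. We translate and scale the new variable $s$ so that $s=0$ at $u=0$, $ds/du>0$, and the leading coefficient is $-1$. This gives Eq.~(\ref{nf}). The $c_i$ are coordinates because, to first order, they are triangularly related to the first $K$ derivatives of $V$.

At $w^*$ we have $\partial c_1/\partial z>0$, which gives the exponent $1/K$. For coexistence take $V=C-\prod_i(s-s_i)^2$ with $\lceil K/2\rceil$ small distinct $s_i>0$. For even $K$, multiply the product by $s+s_1$. Choosing $C>0$ so that $V(0)=0$ completes (b).

For (c), take $V=-s^2(s-s_1)^2(s+s_1)^{K-3}$ with small $s_1>0$. Near this point the NP phase is bounded by two smooth sheets. One is the critical surface $c_1=0$, and the other is the coexistence surface with the phase at $s\approx s_1$. Their normals are $(1,0,\dots,0)$ and $(1,s_1,\dots,s_1^{K-1})$. These are not parallel, and both sheets are transverse to the direction of increasing $z$. So $z_c$ is the smaller of two analytic functions with different gradients.

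We turn to the subspace related to SASAW's, where each pair of monomers on a site gains an energy $\epsilon k_BT$:
\begin{equation}
w_\ell=e^{\mu\ell+\epsilon\ell(\ell-1)/2}\quad(\ell\le K),\qquad \mu=\ln(qz).
\label{pair}
\end{equation}
At $q=\infty$ this family passes through the multicritical point itself. The order of its collapse at finite $q$ is therefore not decided by Eq.~(\ref{mf}).

\medskip\noindent
{\bf Result 3.} {\it Fix $C_0>1$. Let $q\ge3$ be fixed and $K$ large enough, or let $K\ge2$ be fixed and $q$ large enough. Then there is $\epsilon_\theta>0$ such that the equilibrium state leaves the NP phase continuously for $0\le\epsilon\le\epsilon_\theta$, and with a jump of the density for $\epsilon_\theta<\epsilon\le C_0\epsilon_\theta$. The point $\epsilon_\theta$ is tricritical, with classical exponents, and}
\begin{equation}
\epsilon_\theta=\frac{(q-2)^2\,[K(q-2)-1]}{(q-1)^{K+2}}\,[1+o(1)].
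\label{theta}
\end{equation}
{\it The relative error is exponentially small in $K$ in the first case, and $O(1/q)$ in the second.}
\medskip

Appendices~\ref{largeq} and \ref{largeK} establish three facts in a window of parameters $0\le\epsilon\le\epsilon_1$, $|\mu|\le K\epsilon_1$, where $\epsilon_1>C_0\epsilon_\theta$.

(i) All stable fixed points lie on the curve $g(\alpha)$, with $u$ below a constant $u_0$.

(ii) On $[0,u_0]$ we have $V_{u\mu}>0$ and $V_{uuu}<0$. Also $V_u(u_0)<0$.

(iii) The equation $V_u(0)=0$ defines a line $\mu_s(\epsilon)$ inside the window. Along it $V_{uu}(0)$ has a positive derivative and vanishes at a value $\epsilon_\theta$ that obeys Eq.~(\ref{theta}).

For $\mu\le-K\epsilon_1$, Appendix~\ref{bounds} shows that only the NP phase is available.

If $\epsilon\le\epsilon_\theta$ and $\mu\le\mu_s$, then (ii) gives $V_u<0$ for all $u>0$. For $\mu>\mu_s$ the concave function $V_u$ has a single zero, which tends to the origin as $\mu\downarrow\mu_s$. The transition is thus continuous.

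If $\epsilon>\epsilon_\theta$, then $V$ already takes positive values at $\mu_s$. The transition occurs at some $\mu_c<\mu_s$, where $V_u(0)<0$, so the density jumps.

Near $\epsilon_\theta$, to leading order,
\[
V\simeq a_1(\mu-\mu_s)u+a_2(\epsilon-\epsilon_\theta)u^2-a_3u^3
\]
with positive $a_i$. Hence $\rho\sim(\mu-\mu_s)^{1/2}$ at $\epsilon_\theta$. Above it, the density jump is proportional to $\epsilon-\epsilon_\theta$, and $\mu_s-\mu_c\sim(\epsilon-\epsilon_\theta)^2$. This proves Result 3.

\section{Final discussion and conclusions}
\label{final}

The canonical free energy per monomer of a long chain is $k_BT\ln z_c$. The derivative of $-\ln z_c$ with respect to $\ln\tilde\omega_\ell$ is the number of $\ell$-fold visited sites per monomer. At a tricritical point only second derivatives of $\ln z_c$ jump.

At the critical endpoints of Result 2(c), the first derivatives jump. The chain therefore collapses there by a first-order transition, with a jump in its site populations as well as in its density. This revises the classification in Ref.~\cite{os}. The same conclusion holds whenever the critical and coexistence surfaces meet at an angle, as they were observed to do in that work for $q=4$. It concerns the Bethe lattice only, since the cubic lattice simulations of Ref.~\cite{ro} show no discontinuous collapse.

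For $K=3$, Eq.~(\ref{nf}) has a tricritical line, a line of critical endpoints, and a coexistence surface between two polymerized phases that ends in a critical line. The three lines meet at $w^*$. This is the diagram found numerically in Ref.~\cite{os}, now derived for large $q$ as one member of an infinite family. Each further monomer per site raises the order of the multicritical point by one.

For pairwise attraction the collapse nevertheless remains an ordinary tricritical point in both limits. Its temperature grows exponentially with $K$. The reason is that a chain feels the excluded volume only when it returns to a site about $K$ times, and each return has probability $1/(q-1)$.

Equation~(\ref{T}) and Result 1 hold for all $K$ and $q$. Results 2 and 3 require $q$ or $K$ to be large, and we have not made the thresholds explicit. Equation~(\ref{theta}) is only asymptotic, and Eq.~(\ref{Delta}) should be used when both numbers are small. For such cases we have not excluded that a denser phase preempts the tricritical point.

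\appendix

\section{Determination of the tricritical locus}
\label{tri}

Near $z_s$ the reduced recursion has the blocks found in Sec.~\ref{thermo}, with $\Pi H$ in place of $H$. It is therefore a contraction near $f$ in a suitable norm. Since $\Lambda$ is simple and $d\Lambda/dz>0$, the equation $\lambda/\alpha=0$ determines $z$ as an analytic function of $\alpha^2$. On this branch we write
\[
g=f+\alpha xv+\alpha^2\left(\tfrac12x^2\kappa+\chi\right)+\alpha^3\left(xv'+\tfrac16x^3\kappa'\right)+O(\alpha^4),
\]
where the coefficients are series in $y$ and $\chi_0=0$.

By Eq.~(\ref{T}), the coefficient of $x^a/a!$ in $\T F$ is $\sum_jS^{a+j-1}U[\partial_x^{a+2j}F]/(2^jj!)$, evaluated at $x=0$. The term $a=j=0$ is to be read as $F_{0,0}+S^{\rm T}U[F]$.

Let $p=\sigma(\sigma-1)U[f^{\sigma-2}v^2]$. To leading order, $U[\partial_x^2g^\sigma]=\alpha^2(H\kappa+p)$. The $a=2$ equation reads $\kappa=S(H\kappa+p)$, so $H\kappa+p=P$ and $\kappa=SP$. The $a=0$ equation gives
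\[
D=1+\tfrac12P_0\alpha^2,\qquad(1-S^{\rm T}H)\chi=\tfrac12(P-P_0f).
\]
In the same way, the $a=3$ equation gives $U[\partial_x^3g^\sigma]=\alpha^3Q$. At order $\alpha^3$ the $a=1$ equation is
\[
(1-H)v'+\tfrac12P_0v=\frac{\Lambda-1}{\alpha^2}\,v+\sigma(\sigma-1)U[f^{\sigma-2}v\chi]+\tfrac12SQ .
\]
We take the scalar product with $v$. Since $v\cdot U[\kappa]=U[v\kappa]_0$ for any series $\kappa$, the term containing $\chi$ becomes $p\cdot\chi=\frac12P\cdot(P-P_0f)$. This yields Eq.~(\ref{Delta}).

\section{Bounds on the fixed points}
\label{bounds}

Write $F\preceq F'$ for inequality of all coefficients, and $F_x$, $F_y$ for derivatives. Let $\bar z=\max_{\ell<K}\omega_{\ell+1}/\omega_\ell$ and assume $\bar z\le1/(2\sqrt\sigma)$. Let $\gamma$ be the smaller root of $\gamma=\bar z(1+\sigma\gamma^2)$. Then $\gamma<1$, $\gamma\le2\bar z$, and $\gamma$ increases with $\bar z$, being equal to $r$ at $\bar z=1/q$.

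We show that {\it every stable fixed point is NP or polymerized, and every polymerized one has $q\bar z\ge1$ and}
\begin{equation}
g_{a,b+1}\le\gamma g_{a,b},\qquad g_{a+2,b}\le2Kg_{a,b+1}.
\label{rem}
\end{equation}

The second inequality follows from Eq.~(\ref{T}). The term $(j,B)$ of $g_{a+2,b}$ is $2(j+1)$ times the term $(j+1,B)$ of $g_{a,b+1}$.

For the rest, let $\U=\partial_y\T$. Equation~(\ref{T}) gives $\partial_x\T F=\U F_x$. By Pascal's rule it also gives
\begin{equation}
\U F\preceq\bar z\,(\T F+\U F_y)\qquad(F\succeq0).
\label{pascal}
\end{equation}
At a fixed point define the positive operators $\LL k=\sigma\T(g^{\sigma-1}k)/D$ and $\M=\partial_y\LL$. Then
\[
\M g_x=g_x,\qquad\M g=\sigma g_y,\qquad g_y\preceq\bar z(g+\M g_y).
\]
The first identity is the Goldstone mode of the magnetic picture. For $d=g_y-\gamma g$, the other two relations give $d\preceq\gamma\M d$, and hence $d\preceq\gamma^n\M^nd$ for all $n$.

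Suppose $g_{1,0}>0$. By induction on $a$ in Eq.~(\ref{T}), all coefficients with $a+b\le K$ are positive. So $g_x$ is a strictly positive eigenvector on the space $a+b<K$, which contains the range of $\M$. The powers of $\M$ are then bounded, and $d\preceq0$, which proves Eq.~(\ref{rem}). Moreover $g_x\preceq Cg$ for some $C$, so $g_x=\M^ng_x\preceq C(\sigma\gamma)^ng$. This forces $\sigma\gamma\ge1$, that is, $q\bar z\ge1$.

Suppose instead that $g$ is stable and $g_{1,0}=0$. Then $g$ is even in $x$, since any odd coefficient would contribute to $g_{1,0}$. On odd perturbations the Jacobian is $\LL$, which therefore has spectral radius at most one there. For $k\succeq0$ we have $\M k_x\preceq\partial_x\LL k$. Thus $\M$ has spectral radius at most one on even polynomials, and again $d\preceq0$.

Consequently $F=g^{\sigma-1}g_x$ obeys $F_y\preceq\sigma\gamma F$, and Eq.~(\ref{pascal}) gives $\U F\preceq\gamma\T F$. This says that $g_x=\M g_x\preceq\gamma\LL g_x$. As $\gamma<1$, we conclude that $g_x=0$, so $g$ is NP.

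\section{Large coordination number}
\label{largeq}

Here $K$ is fixed and $\bar z=O(r)$, so Appendix~\ref{bounds} applies. A site has at most $2K$ incident bonds, so a given edge is occupied with probability at most $2K/q$. At a fixed point this probability is $1-1/[g,g]$, and $[g,g]\ge1+g_{1,0}^2$. Hence $g_{1,0}^2=O(r)$. By Eq.~(\ref{rem}), the variables $Y_{a,b}=\sigma^{a/2+b}g_{a,b}$ are bounded at all stable or polymerized fixed points.

In these variables the recursion reads
\begin{equation}
DY'_{a,b}=\sum_{j,B}\frac{\Gamma_{a+2j,B}}{2^jj!}\binom{n+B-1}{B}\frac{r^Bw_{n+B}}{(1+r)^{n+B}},
\label{Y}
\end{equation}
where
\[
\Gamma=(1+rZ)^{1/r},\qquad Z=\sum_{a+b\ge1}r^{a+b-1}Y_{a,b}\frac{x^ay^b}{a!\,b!}.
\]
Each $\Gamma_{A,B}$ is a polynomial in $r$ and the coefficients of $Z$.

Put $\xi=Y_{1,0}$. At $r=0$ we have $u=\xi^2/2$, and Eq.~(\ref{Y}) becomes $Y'_{a,b}=\xi^aW^{(a+b)}(u)/W(u)$, which depends on $\xi$ only. For small $r$ the reduced recursion is therefore a contraction on any large bounded set, with constant $O(r)$. Its fixed point is analytic in $\xi$, $r$ and $w$. Since $\langle g^q\rangle=W(u)+O(r)$ and $[g,g]=1+r\xi^2+O(r^2)$, we obtain Eq.~(\ref{mf}). The fraction in Eq.~(\ref{Vdot}) is $1+O(r)$.

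At $r=0$ the only nonzero eigenvalue of the Jacobian is $d(\xi W'/W)/d\xi$. It equals $w_1$ at $\xi=0$. It exceeds $-1$ where $W'=W$, because $\xi^2W'/W$ has a positive derivative. This gives the spectral property used in Sec.~\ref{thermo}.

For Result 3 we need the expansion of $V$ at $\mu=\epsilon=0$. Give $r$ degree $1$ and $\xi$ degree $1/2$. Without the cutoff at $K$, Eq.~(\ref{Y}) is solved by $Y_{a,b}=\xi^a$, with $\lambda=0$. With the cutoff, we claim that $r^{a+b-1}(Y_{a,b}-\xi^a)$ contains only terms of degree at least $K+a/2$.

Indeed, if this holds, then $\Gamma_{A,B}$ differs from its ideal value by terms of degree at least $K+A/2$. The terms removed from Eq.~(\ref{Y}) by the cutoff have degree at least $a/2+j+B\ge a/2+K+1-a-b$. The change of $D$ has degree at least $K+1$. So the claim is preserved by the iteration, and it holds at the fixed point.

In the equation for $Y_{1,0}$, the coefficient $\Gamma_{1,0}=\xi$ is unchanged. The lowest order of $\lambda/\alpha$ thus comes only from the removed terms with $j+B=K$. By Eq.~(\ref{Vdot}),
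\begin{equation}
V_u\big|_{\mu=\epsilon=0}=-\sum_{j=0}^K\binom Kj\frac{u^j}{j!}\,r^{K-j}+(\text{terms of degree}>K).
\label{deg}
\end{equation}

Take $\epsilon_1=2C_0Kr^{K-1}$ and a small constant $u_0$. By Eq.~(\ref{deg}) and analyticity, on $[0,u_0]$ we have
\[
V_{uuu}\le-c(u+r)^{K-2}+O(\epsilon_1)<0
\]
for some $c>0$. Equation~(\ref{mf}) gives $V_{u\mu}>0$. It also gives $V_u=-u^K/(K!\,W)+o(1)<0$ for $u\ge u_0$. This proves (i) and (ii).

At $r=0$ we have $V_u(0)=w_1-1$ and $V_{uu}(0)=w_2-w_1^2$. Together with Eq.~(\ref{deg}), this gives $\mu_s=O(r^K)$ and $d\mu_s/d\epsilon=O(r)$. Along $\mu_s$ we then have $V_{uu}(0)=\epsilon-Kr^{K-1}+O(r^K)$, with derivative $1+O(r)$. This proves (iii).

\section{Large maximal occupancy}
\label{largeK}

Here $q$ is fixed, the weights are those of Eq.~(\ref{pair}), and $\epsilon_1=K^2\sigma^{-K}$. Constants may depend on $q$ but not on $K$.

\smallskip
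{\it Norms.} Let $\hat F(x)$ be obtained from $F$ by taking absolute values of the coefficients and setting $y=x^2/2$. Let $X_\tau$ be the Banach space with norm
\[
\|F\|_\tau=\sup_{x\ge0}e^{-\tau x^2/2}\hat F(x).
\]
Clearly $\|FF'\|_{\tau+\tau'}\le\|F\|_\tau\|F'\|_{\tau'}$. For $\tau'<\tau$, rescaling $x$ shows that the terms with $a+2b\ge m$ have $X_\tau$ norm at most $(\tau'/\tau)^{m/2}\|F\|_{\tau'}$. The inclusion $X_{\tau'}\subset X_\tau$ is therefore compact.

Allowing rings gives $|[k,k']|\le\sum_mm!\,\hat k_m\hat k'_m$, where $\hat k_m$ is the coefficient of $x^m$. Since $\hat k_m\le\|k\|_\tau(e\tau/m)^{m/2}$, this form is bounded on $X_\tau$ for $\tau<1$.

Suppose $|\omega_\ell|\le Cz^\ell$. Allowing rings and using Wick's rule bounds $\widehat{\T F}(x)$ by $C\,{\mathbb E}[e^{x\psi}\hat F(\psi)]$, where $\psi$ is a centered Gaussian variable of variance $z$. Hence
\begin{equation}
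\|\T F\|_{z/(1-z\tau)}\le C(1-z\tau)^{-1/2}\|F\|_\tau\qquad(z\tau<1).
\label{norm}
\end{equation}

Fix $\zeta$ with $\sqrt\sigma<\zeta<q/2$. Then fix $\tau<1$ with $\tau>q/\sigma^2$ and $q\tau/(1+\tau)>\zeta$. Note that $1/(q-\sigma\tau)<\tau$. Put $\eta=\zeta^{-K}$. Both $K\epsilon_1/\eta$ and $\eta^2\sigma^K$ are exponentially small in $K$.

\smallskip
{\it Solution near the ideal line.} Let $\mu$ and $\epsilon$ be complex, of modulus at most $\eta$. For all $\ell$, including $\ell>K$, we have $|w_\ell-1|\le C\eta\zeta^\ell$. We also have $|w_\ell-1|\le o(1)\zeta_1^\ell$ for any fixed $\zeta_1>1$. By Eq.~(\ref{norm}), $\T\to\T_0$ in norm as maps $X_{\sigma\tau}\to X_\tau$. For $h=h(\alpha)$ with bounded $\alpha$, the same equation gives
\begin{equation}
\|(\T-\T_0)h^\sigma\|_\tau=O(\eta),\qquad
\langle h^\sigma k\rangle-\langle h^\sigma k\rangle_0=O(\eta\|k\|_\tau).
\label{pert}
\end{equation}

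The Jacobian of the ideal recursion at $h(0)$ maps $X_\tau$ into some $X_{\tau'}$ with $\tau'<\tau$, and it does not increase $a$. It is thus compact, and its compression to $a\ge m$ has norm tending to zero as $m\to\infty$. An eigenvector with $|\nu|\ge1$ therefore has bounded $a$. Its top component is a square-summable eigenvector of one of the blocks of Sec.~\ref{thermo}. The same is true for the reduced recursion.

These blocks are now infinite, with
\[
H_{bb'}=\sigma\binom{b+b'}{b}(\sigma+r)^{-b-b'-1}.
\]
This matrix is Hilbert--Schmidt and has positive entries. It has the positive eigenvector $v_b=r^b$, with eigenvalue $1$. The argument of Sec.~\ref{thermo} applies unchanged. The full Jacobian has a simple eigenvalue $1$ and no other with $|\nu|\ge1$, and the reduced one has spectral radius below one.

For large $K$ and $|\alpha|$ below a small constant, the reduced recursion is therefore a contraction on a fixed ball around $h(0)$, in an equivalent norm. By continuity, the Jacobian and the fraction in Eq.~(\ref{Vdot}) have the properties used in Sec.~\ref{thermo}. By Eq.~(\ref{pert}), $\|g(\alpha)-h(\alpha)\|_\tau=O(\eta)$.

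Since $\Phi_0$ vanishes and is stationary at $h$, Eq.~(\ref{pert}) also gives
\[
V=\Phi_0(g)+\ln\frac{\langle g^q\rangle}{\langle g^q\rangle_0}
=\frac{\langle h^q\rangle}{\langle h^q\rangle_0}-1+O(\eta^2).
\]
By Eq.~(\ref{T}), the last ratio is the mean of $w_\ell$ when $\ell$ is a sum of a Poisson number, with mean $u$, of independent variables with law $(1-r)r^{k-1}$, $k\ge1$. For bounded complex $u$ the resulting weights of $\ell$ are $O(\zeta_2^{-\ell})$ for any $\zeta_2<\sigma$. Expanding $w_\ell$ therefore gives
\[
V=\frac{\mu u}{1-r}+\epsilon\,\frac{u^2+2ru}{2(1-r)^2}-{\mathbb P}(\ell>K)+O(\eta^2).
\]

Now $\ell>K$ means that the Poisson number exceeds the number of successes in $K$ trials of probability $1-r$. Setting $b_j=\binom Kj(\sigma-1)^j$, we obtain
\begin{equation}
V_u=\frac{\mu}{1-r}+\epsilon\,\frac{u+r}{(1-r)^2}-\sigma^{-K}e^{-u}\sum_jb_j\frac{u^j}{j!}+O(\eta^2)
\label{Vu}
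\end{equation}
for $|u|\le u_0$, where $u_0\le1$ is a small constant. By Cauchy's estimates, the error stays $O(\eta^2)$ under derivatives in $u$. Inside the window it is $O(\eta)$ after one derivative in $\mu$ or $\epsilon$.

Two derivatives in $u$ replace $b_j$ by $b_{j+2}-2b_{j+1}+b_j$. This is at least $b_j$ for $j\le K/3-2$. The remaining terms of the sum total at most $C\sigma^K/\lfloor K/3-2\rfloor!$, which tends to zero. Hence $V_{uuu}\le-\sigma^{-K}/4$.

The term $j=4$ in Eq.~(\ref{Vu}) shows that $V_u(u_0)<0$ in the window, and $V_{u\mu}>0$ is immediate. Finally,
\[
V_{uu}(0)=\frac{\epsilon}{(1-r)^2}-(b_1-b_0)\sigma^{-K}+O(\eta^2).
\]
This proves (ii) and (iii), including Eq.~(\ref{theta}).

\smallskip
{\it An insertion identity.} It remains to prove (i). By Appendix~\ref{bounds}, it suffices to show that all polymerized fixed points in the window tend to $h(0)$ in $X_\tau$, uniformly as $K\to\infty$. We use an insertion argument in the spirit of Widom's \cite{widom}. Rescale $g$ so that $g=\T g^\sigma$; now $g_{0,0}$ need not be one. With $\delta=2K\epsilon_1$, all ratios $q\omega_{\ell+1}/\omega_\ell$ with $\ell<K$ lie in $[e^{-\delta},e^\delta]$.

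Take a large ball of the tree, with the weights $g$ on its outgoing edges. Consider the configurations in which one walk ends at a given site $o$. By the fixed point equation, their total weight $\mathcal E$ does not depend on $o$ or on the ball. Neither does the law of the occupancies around $o$. The end acts as an open root bond, so $\mathcal E=(\T g^q)_{1,0}$. The terms of this sum define probabilities
\[
p_{j,B}=\frac1{\mathcal E}\,\frac{(g^q)_{2j+1,B}}{2^jj!}\binom{j+B}{B}\omega_\ell,\qquad\ell=j+B+1,
\]
where $\ell$ is the occupancy of $o$ and $B$ is the number of caps at $o$.

Let $N=K^2$ and let the ball be much larger than $N$. The walk that ends at $o$ must leave the ball, so we can delete its last $N$ steps. This is a bijection onto pairs made of a configuration with one end and an $N$-step continuation $\pi$ of that end to $o$ which respects the cutoff. Hence
\[
1=\sum_\pi{\mathbb E}\prod_i\frac{\omega_{\ell_i+\ell_i^\pi}}{\omega_{\ell_i}},
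\]
where $\ell_i^\pi$ counts the monomers that $\pi$ adds to site $i$.

Each term depends only on the shape of $\pi$. On a regular tree, as many paths of a given shape end at $o$ as start there, so we may sum over paths starting at $o$. Given a configuration, let $\kappa$ be the probability that an $N$-step random walk continuation violates the cutoff. Then $1\le e^{N\delta}(1-{\mathbb E}\kappa)$, and so ${\mathbb E}\kappa\le N\delta$. Let $\kappa_{j,B}$ be the part of ${\mathbb E}\kappa$ that comes from the class $(j,B)$.

Next insert, at one of the $\ell$ monomers on $o$, an excursion of at most $N$ steps that returns to $o$ only at its last step. This maps the class $(j,B)$ into $(j,B+1)$, and each image arises at most $B+1$ times. Let $r_N$ be the probability that a random walk returns within $N$ steps. It converges to $r$ exponentially fast. We obtain
\[
(B+1)\,p_{j,B+1}\ge\ell e^{-N\delta}\,(r_Np_{j,B}-\kappa_{j,B}).
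\]
With $\pi_{j,B}=\binom{j+B}{B}r^B$, this gives for large $K$
\[
\frac{p_{j,B}}{\pi_{j,B}}\le\Big(1+\frac1K\Big)\Big(\frac{p_{j,B+1}}{\pi_{j,B+1}}+\frac{\sigma\kappa_{j,B}}{\pi_{j,B}}\Big).
\]

We iterate up to the cutoff, where $p$ vanishes, and use $\binom{\ell-1}{j}/\binom{k-1}{j}\le(\ell/k)^j$ for $k\ge\ell$. For any fixed $J\ge0$ and all $j\ge J$, this yields
\begin{equation}
p_{j,B}\le CN\delta\max_{\ell\le k\le K}\sigma^{k-\ell}(\ell/k)^J\le C_JK^{5-J}\ell^J\sigma^{-\ell}.
\label{tail}
\end{equation}

\smallskip
{\it Exclusion of other polymerized phases.} Below, $c$ denotes exponents that do not depend on $J$. Keeping one term in $g=\T g^\sigma$ gives $g_{0,0}\ge g_{0,0}^\sigma$, so $g_{0,0}\le1$. For fixed $a$ and large $K$ it also gives
\begin{equation}
g_{a,0}^\sigma\le C_a\,g_{\sigma a,0}.
\label{power}
\end{equation}
By Eq.~(\ref{rem}), $g_{\sigma,0}\le K^cg_{1,0}$ for odd $\sigma$, and $g_{\sigma,0}\le K^cg_{0,0}$ for even $\sigma$. Hence $g_{1,0}\le K^c$ in both cases, and $g_{1,0}^\sigma\le K^cg_{0,0}$ for odd $q$.

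By Eq.~(\ref{tail}), the terms with $j\le5$ carry at least half of $\mathcal E$. We bound them with Eq.~(\ref{rem}). The sum over $B$ converges because $q\gamma\bar z\to r$, and we find
\[
\mathcal E\le K^c\max_{i\ \rm odd}\,g_{1,0}^{\,i}\,g_{0,0}^{\,q-i}\le K^cg_{0,0}\,g_{1,0}.
\]

Now $(g^q)_{2j+1,B}$ is at least $g_{0,0}(g^\sigma)_{2j+1,B}$ and at least $g_{1,0}(g^\sigma)_{2j,B}$. Also $(2j)!\ge4^j(j!)^2/(2j+1)$. For $A\in\{2j,2j+1\}$ and $\ell=j+B+1\le K$, it follows that
\[
\frac{(g^\sigma)_{A,B}}{A!\,B!\,2^B}\le K^cp_{j,B}\,\frac{(q/2)^\ell}{(\ell-1)!}.
\]
These terms multiply $x^{2\ell-2}$ or $x^{2\ell-1}$ in $\widehat{g^\sigma}$. By Eq.~(\ref{tail}), those with $A\ge2J$ sum to at most $C_JK^{c-J}$ times a polynomial times $e^{qx^2/2\sigma}$. As $q/\sigma<\sigma\tau$, their $X_{\sigma\tau}$ norm is $O(K^{c-J})$.

The terms with $j+B\ge K$ contribute only to $g_{0,0}$. Thus, by Eq.~(\ref{norm}), the part of $g$ with $a\ge2J$ has $X_\tau$ norm $O(K^{c-J})$. Fix $J>c$. Repeated use of Eq.~(\ref{power}) then shows that $g_{a,0}\to0$ for each fixed $a\ge1$. Since $g_{a,b}\le\gamma^bg_{a,0}$ and $\gamma\to r<\tau$, we get $\|g-g(0,y)\|_\tau\to0$.

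Finally, $g(0,y)\preceq g_{0,0}e^{\gamma y}$, so these series are relatively compact in $X_\tau$. Any limit $f$ solves $f=\T_0f^\sigma$ and obeys $0\preceq f\preceq f_0e^{ry}$. It is not zero, because $\|g\|_\tau\le C\|g\|_\tau^\sigma$ keeps $g$ away from zero. Hence $f_0>0$, and $f_0=f_0^\sigma$ gives $f_0=1$.

By Eq.~(\ref{ideal}), the iterates of $1$ increase to $e^{ry}$, and they stay below $f$. Therefore $f=e^{ry}=h(0)$. This proves (i) and completes the proof of Result 3.

\end{document}
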